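\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\medskip\noindent\textbf{Proof}\quad}
                      {\hfill$\Box$\par\medbreak}

\begin{document}

\title{\Large The Axially Symmetric $1{:}1{:}{-}2$~Resonance\\
without Truncation}
\author{Claude}
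\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the bifurcation diagram of the truncated normal form of the
axially symmetric $1{:}1{:}{-}2$~resonance is, up to a diffeomorphism,
the exact bifurcation diagram of the normal modes and invariant $2$--tori
of the original system. The higher order terms are arbitrary and may
destroy integrability. Near the resonance the diagram is that of the
elliptic umbilic, and for a small cubic coefficient the whole diagram of
the quartic normal form occurs. We furthermore determine the monodromy
for all coefficients for which the quartic normal form has compact
fibres. It can be trivial, and it can have rank two although only one
normal mode ever becomes unstable.
\end{abstract}

\section{Introduction}

Let $H^\delta$ be a smooth family of Hamiltonians on $\R^6\cong\C^3$,
with co-ordinates $z_j=p_j+\ii q_j$, that has an equilibrium at the
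origin passing through $1{:}1{:}{-}2$~resonance at $\delta=0$. Put
$\rho_j=|z_j|^2$ and
\[
 N=\frac{\rho_1-\rho_2}{2},\qquad R=\frac{\rho_1+\rho_2}{2},\qquad
 L=R-\rho_3,\qquad w=X+\ii Y=z_1z_2z_3 .
\]
We assume axial symmetry, $\{H^\delta,N\}=0$, and a quadratic part
$\alpha L+\beta N+\delta R$. A rotating frame and a scaling of time give
$\beta=0$ and $\alpha=1$. Normalization with respect to~$L$ then leads to
\begin{equation}\label{original}
 H^\delta=L+\delta R+\operatorname{Re}(bw)+\frac{\kappa}{2}R^2
 +(\lambda_1N+\lambda_2L)R+\Gamma(N,L)+O(|z|^5)
\end{equation}
with a quadratic form~$\Gamma$.

Efstathiou, Han{\ss}mann and Marchesiello~\cite{EHM} omit the remainder
and scale $b$ to~$1$. This leaves the integrable Hamiltonian $L+G_0$,
where
\begin{equation}\label{truncated}
 G_0=\cH_\lambda+\Gamma(N,L),\qquad
 \cH_\lambda=X+\lambda R+\frac{\kappa}{2}R^2,\qquad
 \lambda=\delta+\lambda_1N+\lambda_2L .
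\end{equation}
Their main result is the bifurcation diagram $\cD_\kappa$
of~$\cH_\lambda$ in terms of $\lambda$ and the values $\mu,\ell$ of
$N,L$. For $\kappa\neq0$ it consists of four surfaces of centre-saddle
bifurcations, three curves of cusp bifurcations and three parabolas of
Hamiltonian Hopf bifurcations. Each parabola changes from subcritical to
supercritical at a degenerate point. They also compute the monodromy for
$\lambda_1=\lambda_2=0$. Two questions remain. Does $\cD_\kappa$ describe
the original system~\eqref{original}? For the cusp and supercritical
bifurcations this is put forward as an expectation
in~\cite[section~6]{EHM}. And what is the monodromy for the other values
of $\lambda_1,\lambda_2$?

We answer both. For the first we consider
\begin{equation}\label{scaled}
 H=L+\eta\,G(z,\delta,\eps),\qquad \eta=\eps^m,\qquad
 \{G,N\}=0,\qquad G|_{\eps=0}=G_0,
\end{equation}
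with an integer $m\geq1$ and an otherwise arbitrary smooth
function~$G$. This covers two situations.
\begin{itemize}
\item[(a)] In the generic case $b\neq0$, rotate $z_3$ to make $b>0$ at
 $\delta=0$ and substitute $(\eps z/b,\eps\delta,\eps^2H/b^2)$ for
 $(z,\delta,H)$. This gives \eqref{scaled} with $m=1$ and
 $G_0=X+\delta R$.
\item[(b)] Let \eqref{original} depend on a second parameter $\eps$, with
 $b=\eps+O(|\delta|+\eps^2)$ and $\kappa\neq0$. Substituting
 $(\eps z,\eps^2\delta,\eps^2H)$ gives \eqref{scaled} with $m=2$ and the
 full quartic~$G_0$.
\end{itemize}
Theorem~\ref{main} states that on every compact set, for small~$\eps$,
the bifurcation diagram of~$H$ is diffeomorphic to~$\cD_\kappa$. This
includes the resonance itself, where the three parabolas meet. There are
no Cantor gaps and no additional bifurcations, and no condition is
imposed on $\lambda_1,\lambda_2$ or~$\Gamma$. Theorem~\ref{monodromy}
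gives the monodromy of $G_0$ for all $\delta,\lambda_1,\lambda_2$ and
$\kappa\neq0$.

\begin{remark}
Our strategy goes back to Duistermaat~\cite{Dui} and van der
Meer~\cite{vdM}. For periodic orbits in two degrees of freedom they
combine the reduction of Moser~\cite{Mos} and Weinstein~\cite{Wei} with
equivariant singularity theory. Existence results for relative periodic
orbits near symmetric equilibria can be found in~\cite{Ort}.
See~\cite{CDHS} for the related $1{:}{-}2$~resonance and~\cite{Kud} for
the structural stability of other degenerate singularities within the
class of integrable systems.
\end{remark}

Section~\ref{kinematics} collects the facts on the symmetry that we
need. The bifurcation diagram is the subject of section~\ref{dynamics},
and section~\ref{critical} adds a standard form of the energy-momentum
mapping for fixed detuning. Section~\ref{secmonodromy} treats the
monodromy and section~\ref{conclusions} the limits of the results. One
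lemma is proved in an appendix.

\section{Kinematics}\label{kinematics}

Throughout, $\{j,k,l\}=\{1,2,3\}$, and sums such as $\sum A_kA_l$ have
three terms. A statement involving $\eps$ holds \emph{on compact sets}
if, for every compact set of the other variables, it holds near that set
once $|\eps|$ is small enough. An \emph{isotopy} is a family of
embeddings that is smooth in $\eps$ and equals the identity at $\eps=0$.

\subsection{Reduction}

The Hamiltonian vector field of $F$ is $V_F=\ii\nabla F$, where
$\nabla_j=2\,\partial/\partial\bar z_j$, and $\varphi^F$ denotes its flow.
For $\xi=(\xi_N,\xi_L)$ the flow of $M_\xi=\xi_NN+\xi_LL$ rotates $z_j$
with frequency~$\xi_j$, where
\[
 \xi_1=\xi_L+\xi_N,\qquad \xi_2=\xi_L-\xi_N,\qquad \xi_3=-2\xi_L .
\]
These flows form the torus $\T^2$ of diagonal matrices in
$\mathrm{SU}(3)$. It acts freely outside the three complex co-ordinate
axes, and on the $z_j$--axis the isotropy algebra is $\{\xi_j=0\}$.

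By Schwarz's theorem~\cite{Sch} a smooth invariant function $F$ is a
smooth function of $\rho_1,\rho_2,\rho_3,X,Y$, also in the presence of
parameters. For real $F$ we therefore have
\begin{equation}\label{gradient}
 \nabla_jF=A_jz_j+B\bar z_k\bar z_l,\qquad
 A_j=2\frac{\partial F}{\partial\rho_j}\in\R,\qquad
 B=\frac{\partial F}{\partial X}+\ii\frac{\partial F}{\partial Y}.
\end{equation}
Fixing $N=\mu$ and $L=\ell$ yields the reduced phase space
\begin{equation}\label{syzygy}
 X^2+Y^2=P(R):=(R^2-\mu^2)(R-\ell),\qquad R\geq\max(|\mu|,\ell),
\end{equation}
see~\cite[section~2]{EHM}. It projects homeomorphically to the
$w$--plane, with its tip at $w=0$.

Next to $V_R$ and $V_Y$ we use the equivariant vector fields
$E_1:\dot z_j=\frac12z_j$ and $E_2:\dot z_j=\frac12(\rho_j-2R)z_j$. The
four act on the invariants by
\begin{equation}\label{fields}
\begin{array}{c|cccc}
 & N & L & R & X\\ \hline
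 V_R & 0 & 0 & 0 & -2Y\\
 V_Y & 0 & 0 & -2X & -P'(R)\\
 E_1 & N & L & R & \frac32X\\
 E_2 & 0 & N^2-L^2 & N^2-R^2 & -\frac12(3R+L)X
\end{array}
\end{equation}
and so all of them project to the $(\mu,\ell)$--plane.

\subsection{Division}

We need the following semi-global form of Malgrange's preparation
theorem, for real or complex valued functions.

\begin{lemma}\label{division}
Let $f_1,\dots,f_n$ and $e_1,\dots,e_d$ be smooth functions of
$(x,p,\eps)$, defined near $\{\eps=0\}$ and polynomial in $x$ for
$\eps=0$. Suppose that for every~$p$ the $e_i(\cdot,p,0)$ span the ring
of polynomials in~$x$ modulo the ideal of the $f_i(\cdot,p,0)$. Then on
compact sets every smooth function can be written as
$\sum a_ie_i+\sum g_if_i$ with smooth $a_i(p,\eps)$ and $g_i(x,p,\eps)$.
\end{lemma}

\begin{proof}
Fix $p$. The ideal has finite co-dimension and hence finitely many real
zeros~$x$. Take the direct sum, over these zeros, of the rings of smooth
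germs at $(x,p,0)$ modulo the~$f_i$. This is a module over the ring of
germs at $(p,0)$. Modulo the maximal ideal of that ring it is, by Hermite
interpolation, a quotient of the finite dimensional algebra in the
statement. The preparation theorem~\cite[chapter~IV]{GG} therefore shows
that it is finitely generated, and by Nakayama's lemma the $e_i$ generate
it. This gives $a_i$ near $(p,0)$, and $g_i$ near each zero. At any other
$x$ one of the $f_i$ is a unit. Patch with a partition of unity, first
in~$x$ and then in~$p$.
\end{proof}

\section{Dynamics}\label{dynamics}

A \emph{relative equilibrium} of an invariant function $K$ is a critical
point of $K-M_\xi$ for some~$\xi$. For the non-integrable
Hamiltonian~\eqref{scaled} the corresponding notion is that of a
\emph{short orbit}, a solution of the form
\[
 t\mapsto\varphi^N_{\nu t}\bigl(\gamma(\omega t)\bigr),\qquad
 \gamma(s+2\pi)=\gamma(s),\qquad |\nu|<\tfrac14,\quad|\omega-1|<\tfrac14 .
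\]
Its parameters are $\delta$, the value $\mu$ of $N$ and the action
$\ell=\frac1{2\pi}\oint_\gamma p\,\dd q$.

Shifts of~$s$ and the flow $\varphi^N$ define a torus action on loops.
According as the isotropy group of $\gamma$ has dimension $0$, $1$
or~$2$, we speak of a $2$--torus, a normal mode or the central
equilibrium. The Floquet exponents are those of the periodic orbit
$\gamma(\omega t)$ of $H-\nu N$. A $2$--torus has one non-trivial pair of
exponents and is elliptic, degenerate or hyperbolic. For a normal mode
the isotropy circle makes the normal linearization a complex $2\times2$
matrix. Its two frequencies are real and distinct (elliptic), equal
(degenerate, a Krein collision) or non-real (unstable). We call this
classification the \emph{type}. The \emph{bifurcation diagram} is the
closure of the set of parameters of degenerate short orbits.

\begin{theorem}\label{main}
Let $H$ be given by~\eqref{scaled}. On compact sets there are isotopies
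$\Theta_\eps$ of $(z,\delta)$--space and $\phi_\eps$ of
$(\delta,\mu,\ell)$--space with the following property for $\eps\neq0$.
The point $\Theta_\eps(z,\delta)$ lies on a short orbit of~$H$ if and
only if $z$ is a relative equilibrium of~$G_0$ at the detuning~$\delta$.
This short orbit has the parameters $\phi_\eps(\delta,N(z),L(z))$ and the
same type as~$z$. In particular, $\phi_\eps$ maps the bifurcation diagram
of $G_0$ to that of~$H$.
\end{theorem}

\begin{corollary}\label{cor}
In situation~(a) the germ at the origin of the bifurcation diagram of the
small short orbits of~\eqref{original} is diffeomorphic to that
of~$\cD_0$, the caustic of the elliptic umbilic. In situation~(b) any
prescribed compact part of $\cD_\kappa$ occurs for all small $\eps\ne0$,
up to a diffeomorphism and at distance $O(\eps)$ from the equilibrium.
This includes the cusps and the degenerate and supercritical Hamiltonian
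Hopf bifurcations.
\end{corollary}

In situation~(a) one applies the theorem for a single small~$\eps$. Here
$\phi_\eps(0)=0$, since Krein collisions can accumulate at the central
equilibrium only where it is resonant. Theorem~\ref{main} is obtained by
composing the isotopies of theorems \ref{stability} and~\ref{reduction}
below.

\subsection{The truncated normal form}

We start with a parametrisation that treats the three oscillators alike.
Write $\Lambda=\lambda+\kappa R$ and
\[
 C(A)=\sum A_j^2-2\sum A_kA_l+4\kappa A_1A_2A_3 .
\]
The $\T^2$--orbits with $Y=0\neq X$ correspond bijectively, through
$A_j=-X/\rho_j$, to the points $A\in\pm\R^3_{>0}$. The inverse is
\begin{equation}\label{Acoordinates}
 \rho_j=A_kA_l,\qquad X=-A_1A_2A_3 .
\end{equation}

\begin{proposition}\label{equilibria}
The relative equilibria of $\cH_\lambda$ are the three axes and the
$2$--tori \eqref{Acoordinates} with $\sum A_j=2\Lambda$. Such a
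$2$--torus is elliptic, degenerate or hyperbolic as $C(A)$ is positive,
zero or negative. The normal mode with $\rho_j=t>0$ is elliptic,
degenerate or unstable as $\Lambda^2-t$ is positive, zero or negative.
The $2$--tori do not accumulate on unstable normal modes.
\end{proposition}

\begin{proof}
For $F=\cH_\lambda-M_\xi$ we have $B=1$ and $\sum A_j=2\Lambda$
in~\eqref{gradient}, and the $A_j$ are otherwise free. At a critical
point $z_j=0$ forces $z_kz_l=0$, while $w\neq0$ gives
$A_j\rho_j=-\bar w$. This is the first claim.

Along the curve $Y=0$ of a reduced phase space
\begin{equation}\label{derivatives}
 \frac{\dd\cH_\lambda}{\dd R}=\Lambda-\frac12\sum A_j,\qquad
 \frac{\dd^2\cH_\lambda}{\dd R^2}=-\frac{C(A)}{4X},
\end{equation}
and the second derivative with respect to $\arg w$ is $-X$. This gives
the type of the $2$--tori. At a normal mode $A_j=0$, and the normal
Hessian of $F$ is singular if and only if $A_kA_l=t$. The real normal
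frequencies thus correspond to the real solutions of $A_kA_l=t$,
$A_k+A_l=2\Lambda$. A sequence of $2$--tori converging to the mode
yields such a solution in the limit.
\end{proof}

Hence $\cD_\kappa$ is the image of the part of $\{C=0\}$ in the two
closed octants. For $\kappa=0$ this part is the whole cone $\{C=0\}$.
Moreover, $(\mu,\ell)$ are linear co-ordinates of the differential of
$A_1A_2A_3$ along the plane $\sum A_j=2\lambda$. This identifies $\cD_0$
with the caustic of the elliptic umbilic~$D_4^-$. For $\kappa\neq0$ the
surface $\{C=0\}$ is Cayley's nodal cubic. Its four nodes give the
resonant equilibrium and the three degenerate Hamiltonian Hopf
bifurcations of~\cite[table~3]{EHM}.

\subsection{Integrable higher order terms}

\begin{theorem}\label{stability}
Let $K(z,\delta,\eps)$ be smooth and $\T^2$--invariant with
$K|_{\eps=0}=G_0$. On compact sets there is a $\T^2$--equivariant isotopy
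$\Phi_\eps$ of $(z,\delta)$--space, covering an isotopy $\phi_\eps$ of
$(\delta,\mu,\ell)$--space, such that
\[
 K\circ\Phi_\eps=b_0+b_1G_0
\]
with smooth functions $b_0$ and $b_1>0$ of $(\delta,N,L,\eps)$.
\end{theorem}

\begin{proof}
Subtract $\Gamma$ and use $\lambda$ instead of $\delta$ as a co-ordinate.
Then $K=\cH_\lambda+\eps K_1$, with $K_1$ a smooth function of
$x=(R,X,Y)$, $p=(\lambda,\mu,\ell)$ and~$\eps$. We apply
lemma~\ref{division} to
\[
 (f_i)=(X^2+Y^2-P,\;V_RK,\;V_YK),\qquad
 (e_i)=(1,\;K,\;\partial_\lambda K,\;E_1K,\;E_2K).
\]
By~\eqref{fields} the ideal at $\eps=0$ is generated by $Y$, $X^2-P$ and
$P'+2(\lambda+\kappa R)X$, and the $e_i$ become
\[
 1,\quad X+\lambda R+\tfrac\kappa2R^2,\quad R,\quad
 \tfrac32X+\lambda R+\kappa R^2,\quad
 -\tfrac12(3R+\ell)X+(\lambda+\kappa R)(\mu^2-R^2).
\]
Give $R$ and $X$ the weights $2$ and~$3$.

If $\kappa\neq0$, the relations have leading parts $X^2-R^3$ and $RX$, so
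$1,R,X,R^2,R^3$ span the quotient. The first four $e_i$ span
$1,R,X,R^2$. The last relation then yields $RX$, and $e_5$ yields~$R^3$.

If $\kappa=0$, the leading parts are $X^2-R^3$ and $R^2$, so $1,R,X,RX$
span the quotient. The first three $e_i$ span $1,R,X$. The last relation
yields $R^2$, and $e_5$ yields~$RX$.

The hypothesis of the lemma thus holds at every~$p$, and
\[
 \partial_\eps K=a_0+a_1K+a_2\partial_\lambda K+a_3E_1K+a_4E_2K
 +g_1V_RK+g_2V_YK
\]
with $a_i=a_i(\lambda,N,L,\eps)$ and invariant~$g_i$. The vector field
\[
 Z=\partial_\eps-a_2\partial_\lambda-a_3E_1-a_4E_2-g_1V_R-g_2V_Y
\]
is equivariant and projects to $(\lambda,\mu,\ell,\eps)$--space. The two
flows define $\Phi_\eps$ and~$\phi_\eps$. Along a trajectory
$ZK=a_0+a_1K$ is a linear differential equation whose coefficients depend
only on the projected trajectory. Solving it gives $b_0$ and~$b_1$.
\end{proof}

Thus $\Phi_\eps$ identifies the reduced phase spaces of the two systems
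and, up to an affine change of the energy, their reduced Hamiltonians.
It preserves the whole ramified torus bundle. It also preserves the types
and the kinds of bifurcations, as these are determined by the contact of
the energy levels with the reduced phase space.

\subsection{Non-integrable higher order terms}

\begin{theorem}\label{reduction}
Let $H$ be given by~\eqref{scaled}. On compact sets there are a smooth
$\T^2$--invariant function $K$ with $K|_{\eps=0}=G_0$ and an isotopy $U$
of $\R^6$, smooth in~$\delta$ and commuting with~$\varphi^N$, with the
following property for $\eps\neq0$. The point $U(z)$ lies on a short
orbit of $H$ if and only if $z$ is a relative equilibrium of~$K$. On the
relative equilibria $U$ conjugates the flow of $L+\eta K$ to that of~$H$
and preserves $\mu$, $\ell$, the energy and the type.
\end{theorem}

Lyapunov--Schmidt reduction produces a function that depends nonlinearly
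on the unknown frequencies~$\xi$. These cannot be solved for smoothly in
terms of~$z$ near the axes. The following lemma, proved in
appendix~\ref{appendix}, eliminates them nevertheless. Call a smooth
function of $(z,\xi,\delta,\eps)$ \emph{admissible} if, for each~$j$, its
restriction to the $z_j$--axis depends on $\xi$ only through~$\xi_j$.
Gradients are taken with respect to~$z$.

\begin{lemma}\label{elimination}
Let $\psi$ be real, admissible and $\T^2$--invariant with
$\psi|_{\eps=0}=G_0-M_\xi$. On compact sets every admissible function can
be written as $\tilde f+\langle g,\nabla\psi\rangle$, where $\tilde f$
and $g$ are smooth and $\tilde f$ does not depend on~$\xi$.
\end{lemma}

\noindent\textbf{Proof of theorem~\ref{reduction}}\quad
\emph{Step 1: reduction to finite dimensions.}
Along a short orbit through a given compact set, $|z|$ varies by
$O(\eta)$. We may therefore cut off $G$ radially outside a large ball.

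For a $2\pi$--periodic loop $\gamma$ let $\cE(\gamma)$ and $\cN(\gamma)$
be the averages of $H$ and~$N$, and let
$\cL(\gamma)=\frac1{2\pi}\oint_\gamma p\,\dd q$. For the averaged
symplectic form, $(\cN,\cL)$ is the momentum mapping of the torus action
on loops. With $\zeta=(\nu,\omega-1)$, the short orbits are the critical
points of $\Psi_\zeta=\cE-\nu\cN-\omega\cL$, whose $L^2$--gradient is
\[
 \nabla\Psi_\zeta(\gamma)=D_\zeta\gamma+\eta\nabla G(\gamma),\qquad
 D_\zeta=\ii\omega\partial_s+\nabla L-\nu\nabla N .
\]
Let $\Pi$ be the orthogonal projection onto the loops
$\gamma_z(s)=\varphi^L_s(z)$. The operator $D_\zeta$ is diagonal in the
Fourier basis, with eigenvalues $1\mp\nu-n\omega$ and $-2-n\omega$. On
$\ker\Pi$ these do not vanish for $|\nu|,|\omega-1|\leq\frac14$, so there
$D_\zeta$ is an isomorphism from $C^1$ to~$C^0$. By contraction,
$(1-\Pi)\nabla\Psi_\zeta(\gamma_z+v)=0$ has a unique solution
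$v\in\ker\Pi$. It is smooth in $(z,\zeta,\delta,\eps)$, divisible
by~$\eta$ and equivariant. Putting $\zeta=\eta\xi$ we thus have
\[
 v(s)=\eta\,u(\varphi^L_s(z),\xi),
\]
where $u$ is smooth and commutes with $\varphi^N$. The loop $\gamma_z+v$
is critical if and only if $z$ is a critical point of
\[
 \psi(z,\xi)=\eta^{-1}\Psi_{\eta\xi}(\gamma_z+v)
 =\hat G(z,\eta\xi,\delta,\eps)-M_\xi(z).
\]
Here $\hat G$ is smooth and invariant, and
$\hat G(z,\zeta,\delta,0)=G_0$.

If $\zeta'$ belongs to the isotropy algebra of~$z$, then by equivariance
it annihilates $\gamma_z+v$. Adding $\zeta'$ to $\zeta$ then changes
neither $\nabla\Psi_\zeta$ nor $\Psi_\zeta$ at this loop, because $\cN$
and $\cL$ are quadratic. By uniqueness of~$v$, both $u$ and $\psi$ are
admissible.

\medskip\noindent\emph{Step 2: only bounded $\xi$ matter.}
For $F=\psi$ we have $B=1+O(\eps)$ and $A_j=-\xi_j+O(1)$
in~\eqref{gradient}, uniformly in $\zeta$. In particular $\sum A_j$ is
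bounded. At a critical point with $w\neq0$ the equations
$A_j\rho_j=-B\bar w$ show that the $A_j$ have a common sign. Hence they
are bounded, and so is~$\xi$. Any other critical point lies on an axis.
If $z_j\neq0$ then $A_j=0$, which bounds~$\xi_j$, and we can move $\xi$
along the isotropy algebra into a bounded set without changing the loop.
At $z=0$ we can take $\xi=0$.

The same argument applies to the relative equilibria of any invariant
$K=G_0+O(\eps)$. The bounds depend only on $G_0$ and on the compact set
in $(z,\delta)$--space. From now on $\xi$ ranges over a large ball.

\medskip\noindent\emph{Step 3: construction of $K$ and $U$.}
Lemma~\ref{elimination} gives $u=\tilde u(z)+S\nabla\psi$ with a smooth
matrix~$S$. Average this identity over~$\varphi^N$, and then subtract its
$\varphi^L$--equivariant part. This leaves $u$ unchanged, and it
preserves the form of the identity because $\nabla\psi$ is equivariant.
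So we may assume that $\tilde U=\mathrm{id}+\eta\tilde u$ commutes with
$\varphi^N$ and that the loops
$\tilde\gamma_z(s)=\tilde U(\varphi^L_s(z))$ satisfy
$\Pi\tilde\gamma_z=\gamma_z$.

The difference $\tilde\gamma_z-(\gamma_z+v)$ is $\eta$ times a linear
expression in $\nabla\psi(z,\xi)$ with smooth coefficients. It lies in
$\ker\Pi$, on which $\dd\Psi_{\eta\xi}(\gamma_z+v)$ vanishes. Taylor's
formula yields
\[
 \tilde\psi:=\eta^{-1}\Psi_{\eta\xi}(\tilde\gamma_z)
 =\psi+\eta\,T(\nabla\psi,\nabla\psi)
\]
with a smooth bilinear form~$T$. Hence
$\nabla\tilde\psi=(\mathrm{id}+O(\eta))\nabla\psi$. The two functions
have the same critical points, with the same kernels of the Hessians, and
at these points $\tilde\gamma_z=\gamma_z+v$.

By definition $\tilde\psi$ is affine in~$\xi$:
\[
 \tilde\psi=\tilde K-\xi_N\tilde N-\xi_L\tilde L,\qquad
 \tilde N(z)=\cN(\tilde\gamma_z),\quad \tilde L(z)=\cL(\tilde\gamma_z),
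\]
with $\tilde K$ smooth, invariant and equal to $G_0$ at $\eps=0$. Pull
back the averaged symplectic form by the equivariant mapping
$z\mapsto\tilde\gamma_z$. The result is an invariant symplectic form,
standard at $\eps=0$, whose momentum mapping $(\tilde N,\tilde L)$
vanishes at $z=0$. The equivariant Darboux theorem with parameters gives
an equivariant isotopy $\theta$ that makes this form standard. Then
$\tilde N\circ\theta=N$ and $\tilde L\circ\theta=L$. With
$K=\tilde K\circ\theta$ and $U=\tilde U\circ\theta$ we obtain
$\tilde\psi\circ\theta=K-M_\xi$. This proves all claims except the one
about the type.

\medskip\noindent\emph{Step 4: the type.}
The Floquet exponents of a critical loop $\gamma$ are the eigenvalues of
\[
 \cF=\ii\operatorname{Hess}\Psi_\zeta(\gamma)
 =\omega(V_L-\partial_s)+\eta\bigl(DV_G(\gamma)-V_{M_\xi}\bigr).
\]
This is a bounded perturbation of a skew-adjoint operator whose kernel is
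the range of~$\Pi$. Six eigenvalues, representing all multipliers, are
$O(\eta)$. Divided by $\eta$ they tend to the eigenvalues of
$\ii\operatorname{Hess}(G_0-M_\xi)$.

Let $\gamma$ be a normal mode. The generator $\zeta'$ of its isotropy
acts on loops as an operator $J$ commuting with~$\cF$. Normalize it so
that $J^2=-1$ on the four normal directions. Replacing $\zeta$ by
$\zeta+\tau\zeta'$ replaces $\cF$ by $\cF-\tau J$. The real normal
frequencies are therefore those $\tau=O(\eta)$ for which
$\operatorname{Hess}\Psi_{\zeta+\tau\zeta'}$ has a kernel vector in
$\ker(J^2+1)$. Steps 1 and~3 identify the kernels of the Hessians
equivariantly. So $H$ and $L+\eta K$ have the same real normal
frequencies, and the number of these determines the type.

Let $\gamma$ belong to a $2$--torus, and consider the kernel of the
linearization of $(\gamma,\zeta)\mapsto(\nabla\Psi_\zeta,\cN,\cL)$. Since
$\dd\cE=\nu\,\dd\cN+\omega\,\dd\cL$ at $\gamma$, it corresponds to the
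solutions of the variational equation that are tangent to the levels of
$H$ and~$N$ and periodic modulo $V_H$ and~$V_N$. The torus is thus
degenerate if and only if this kernel has dimension greater than two. By
steps 1 and~3 the kernel is isomorphic to the one for
$(z,\xi)\mapsto(\nabla(K-M_\xi),N,L)$, because the changes made in step~3
are multiples of~$\nabla\psi$. Hence degenerate tori of $H$ and $K$
correspond.

Finally, theorem~\ref{stability} continues a non-degenerate torus of $K$
to $\eps=0$ through tori of the same type. Along this path the square of
the non-trivial exponent of $H$ is real and non-zero. For $\eps\to0$ it
has the sign that it has for~$G_0$. So the types agree along the whole
path.\hfill$\Box$

\section{Critical values of the energy-momentum mapping}\label{critical}

The diffeomorphism $\phi_\eps$ mixes the detuning with the internal
parameters. Near the resonance this can be avoided if the energy takes
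part in the transformation.

\begin{proposition}\label{standard}
Let \eqref{original} be $\T^2$--invariant with $b\neq0$. Then there are
local diffeomorphisms $\Phi^\delta$ of $\R^6$ and $\Xi^\delta$ of $\R^3$,
smooth in $\delta$ near $0$ and with $\Phi^\delta$ equivariant, such that
\[
 \Xi^\delta\circ(N,L,H^\delta)\circ\Phi^\delta=(N,L,X+\delta R).
\]
\end{proposition}

\begin{proof}
Scale as in~(a) and put $h=X+\lambda R$. Theorem~\ref{stability} turns
$(N,L,G,\delta)$ into the mapping $F=(N,L,h,\lambda)$. The detuning
becomes a function $d_\eps=\lambda+O(\eps)$ on the target of~$F$, with
$d_\eps(0)=0$. We straighten $d_\eps$ by symmetries of~$F$, as
Arnol'd~\cite{Arn} does for wave fronts.

Call polynomials in $N,L,h,\lambda$ basic. Let $V$ be an equivariant
polynomial vector field with $V\lambda=0$ and with $VN$ and $VL$ basic.
Modulo $V_Rh=-2Y$ and $V_Yh=-P'(R)-2\lambda(h-\lambda R)$ we have
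$Vh=a_0+aR$ with basic $a_0$ and~$a$. After a correction by multiples of
$V_R$ and $V_Y$, the field $V-a\partial_\lambda$ therefore projects
under~$F$.

This applies to $E_1$ and $E_2$. It also applies to the field $W_j$ with
the single component $\dot z_j=\bar z_k\bar z_l+\lambda z_j$, since
$W_j\rho_j=2h+2\lambda(\rho_j-R)$ is basic. For $E_1$ we find
$a=-\frac12\lambda$. Modulo~$\lambda$ we have $W_jh=\rho_k\rho_l$, and for
$E_2$, $W_1-W_2$ and $W_3-W_2$ we find $a=-\frac32h$, $-2N$ and $L-N$.

The four projected fields $Z_i$ vanish at the origin, and by this
computation the $Z_id_\eps$ are co-ordinates centred there for
small~$\eps$. Hence $\partial_\eps d_\eps=\sum g_iZ_id_\eps$. The flow of
$\partial_\eps-\sum g_iZ_i$ and its equivariant lift preserve $F$ and
carry $\lambda$ to~$d_\eps$. Since $X+\delta R$ is quasi-homogeneous, the
scaling can be undone.
\end{proof}

For each small $\delta$ the local set of critical values is therefore
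diffeomorphic to that of the cubic normal form. No higher order term,
including those with $\lambda_1$ and $\lambda_2$, contributes a modulus.

\section{Monodromy}\label{secmonodromy}

Let $\kappa\neq0$, so that the fibres of $(N,L,G_0)$ are compact, and
fix~$\delta$. As in~\cite{EB} we consider loops in the space of regular
connected components of fibres, which includes island monodromy. Such a
loop fixes the cycles of the $\T^2$--action and adds to a third basis
cycle a \emph{monodromy vector} in
\[
 H_1(\T^2)=\{n\in\Z^3\mid n_1+n_2+n_3=0\}.
\]
Let $\cM$ be the lattice generated by all monodromy vectors. The isotropy
circles of the normal modes have the classes
\[
 m_1=(0,-1,1),\qquad m_2=(1,0,-1),\qquad m_3=(-1,1,0),
\]
any two of which form a basis. They are the vectors
$\vec m^{[\gamma_j]}$ of~\cite[section~5]{EHM}.

We have $\Lambda=\delta+\sum c_j\rho_j$ with
\[
 c_1=\frac{\kappa+\lambda_1+\lambda_2}{2},\qquad
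 c_2=\frac{\kappa-\lambda_1+\lambda_2}{2},\qquad c_3=-\lambda_2 .
\]
This function determines $G_0$ up to a function of $N$ and $L$, so we may
renumber the oscillators.

\begin{theorem}\label{monodromy}
Put $\sigma_j=4\delta c_j$. The normal $j$--mode has an unstable part if
and only if $\sigma_j<1$. Number the oscillators so that
$\sigma_1\geq\sigma_2\geq\sigma_3$, and for $\sigma_2\geq1$ let
\[
 \sigma_*=\Bigl(\sqrt{\sigma_1(\sigma_2-1)}
 +\sqrt{\sigma_2(\sigma_1-1)}\Bigr)^2 .
\]
Then
\[
 \cM=\begin{cases}
 \{0\} & \text{if }\sigma_3\geq1,\\
 \Z m_3 & \text{if }\sigma_2\geq1>\sigma_3\geq-\sigma_*,\\
 H_1(\T^2)\cong\Z^2 & \text{otherwise.}
 \end{cases}
\]
\end{theorem}

\begin{remark}
Take $\kappa=1$ and $\lambda_1=0$. For $\lambda_2=0$ the rank is two if
$\delta<\frac12$ and one otherwise, in agreement with~\cite{EHM}. For
$\lambda_2=-\frac13$ and $\delta\geq\frac34$ there is no monodromy. For
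$\lambda_2=1$ and $\frac14<\delta<\frac5{16}$ two normal modes are
elliptic at all amplitudes, and yet the rank is two. Hence the unstable
normal modes do not determine the monodromy.
\end{remark}

\subsection{Crossing numbers}

Changing the signs of $z$ and $G_0$ preserves the $\sigma_j$, so we assume
$\kappa>0$. Write $\rho=t+s(1,1,1)$ with $\min t_j=0$. Then $t$ represents
$(\mu,\ell)$, and $s\geq0$ is the height above the tip. The
$(\mu,\ell)$--plane is the union of three closed sectors
$S_j=\{t_j=0\}$. We call $S_k\cap S_l$ the ray~$j$; it is the image of the
normal $j$--mode. Let $\Lambda_0=\delta+\sum c_jt_j$ be the value of
$\Lambda$ at the tip.

The maximum and minimum of $\cH_\lambda$ at height $s$ are
\[
 h_\pm(s)=\lambda R+\tfrac\kappa2R^2\pm\sqrt P ,
\]
attained on the positive and the negative $X$--axis. The regular
equilibria are the zeros $s>0$ of~$h_\pm'$. We use two facts.
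\begin{itemize}
\item[(F1)] Over the interior of a sector there are at most three such
 zeros, counted with multiplicity~\cite[section~3.1]{EHM}. Indeed, they
 are roots of the quintic $4\Lambda^2P-P'^2$ in~$R$. This is negative at
 $-\infty$ and at the tip, and non-negative at the local maximum of $P$
 in between, so two of its roots lie below the tip.
\item[(F2)] Over the ray $j$ we have $\sqrt P=s\sqrt{s+t_j}$. Hence $h_+$
 and $h_-'$ are strictly convex.
\end{itemize}

A Lagrangean torus reduces to a simple closed curve in the $w$--plane.
The curve surrounds an equilibrium, so it meets the $X$--axis. It is
therefore symmetric about this axis and crosses it exactly twice. Let
$X^*$ be the right crossing point. Call the torus \emph{outward} if
$\cH_\lambda$ increases to the right at~$X^*$; this is a locally constant
property. A torus with $X^*<0$ is outward, since between the crossing
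points $h_-$ does not exceed its energy. Over a ray the two crossing
points cannot both be positive, as $h_+$ is strictly convex. There a
curve fails to surround the tip exactly if $X^*<0$.

Take a loop of tori whose projection avoids $t=0$ and is transverse to
the rays. Let $n_j$ count its crossings of the ray $j$ with $X^*<0$,
positively from $S_k$ to $S_l$ for cyclic $(j,k,l)$. The next lemma
expresses monodromy through isotropy, in the spirit of~\cite{EM}.

\begin{lemma}\label{crossing}
The monodromy vector of the loop is $\sum n_jm_j$.
\end{lemma}

\begin{proof}
Over $S_k$ lift the counterclockwise curve to a cycle $g_k$ on the torus
by requiring $z_j,z_l>0$. Over the ray $j$ the torus lies in
$(\C\setminus\{0\})^3$. Comparing the winding numbers of $z_1,z_2,z_3$
gives $g_l-g_k=m_j$ if the curve surrounds the tip, and $g_l=g_k$
otherwise. The total signed number $n$ of crossings is the same for the
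three rays. The monodromy vector is thus $-\sum(n-n_j)m_j$, and
$\sum m_j=0$.
\end{proof}

\begin{lemma}\label{path}
Suppose that a path joins interior points of $S_k$ and $S_l$, crossing the
ray~$j$ once and no other ray. Suppose that it carries a continuous family
of non-degenerate centres with $X<0$, and that at both ends this centre is
the only equilibrium. Then $m_j\in\cM$.
\end{lemma}

\begin{proof}
Follow the path with small curves around the centre, raise the energy,
return with large curves and lower the energy again. This loop has
$n_j=\pm1$ and $n_k=n_l=0$.
\end{proof}

\subsection{Proof of theorem~\ref{monodromy}}

By proposition~\ref{equilibria} the normal $j$--mode is unstable where
$(\delta+c_jt_j)^2<t_j$. This has a solution if and only if $\sigma_j<1$.
At such a value $h_-'(0)<0<h_+'(0)$. By (F2) there is then exactly one
regular equilibrium, a non-degenerate centre with $X<0$. By the last claim
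of proposition~\ref{equilibria} it is the only equilibrium at nearby
values off the ray. Lemma~\ref{path} gives
\begin{equation}\label{thread}
 \sigma_j<1\quad\Longrightarrow\quad m_j\in\cM .
\end{equation}
This settles the case $\sigma_2<1$.

From now on let $\sigma_1,\sigma_2\geq1$, so that $\delta\neq0$. On the
half axis $\delta X<0$ use the co-ordinates
$x=A/(2\delta)\in\R^3_{>0}$. The sector $S_3$ corresponds to
$x_3\geq x_1,x_2$. By~\eqref{derivatives} we have
$\dd\cH_\lambda/\dd s=\delta g(x)$, where
\[
 g=1-\sum x_j+\sum\sigma_jx_kx_l
  =1-x_1-x_2+\sigma_3x_1x_2+x_3\chi,\qquad
 \chi=\sigma_1x_2+\sigma_2x_1-1 .
\]
For either sign of $\delta$, the energy increases to the right where
$g<0$ and decreases where $g>0$. On $\{\chi=0\}$ put $x_1=\tau/\sigma_2$
and $x_2=(1-\tau)/\sigma_1$ with $0<\tau<1$. Then
\[
 \frac{g}{x_1x_2}=\sigma_3+\frac{\sigma_1(\sigma_2-1)}{1-\tau}
 +\frac{\sigma_2(\sigma_1-1)}{\tau},
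\]
which has infimum $\sigma_3+\sigma_*$. Therefore
\begin{equation}\label{threshold}
 g\geq0\ \text{ on }\{\chi=0\}\quad\Longleftrightarrow\quad
 \sigma_3\geq-\sigma_* .
\end{equation}
We need one more fact.
\begin{itemize}
\item[(F3)] The part of $\{g<0\}$ over the ray $1$ (or $2$), if not empty,
 is connected and contains a point with $\chi>0$.
\end{itemize}
Indeed, over the ray $1$ we have $x=(v,u,u)$ with $v\leq u$. Here $g$ is
affine in~$v$ and $g(0,u,u)=1-2u+\sigma_1u^2\geq0$. So $g$ stays negative
when $v$ is increased to~$u$. On the diagonal $g=1-3u+\bar\sigma u^2$ with
$\bar\sigma=\sum\sigma_j$. The $u>0$ where this is negative form an
interval. That interval is unbounded, or it contains
$3/(2\bar\sigma)>\frac23$. Finally $\chi\geq2u-1$ on the diagonal.

\paragraph{Case $\boldsymbol{\sigma_3\geq-\sigma_*}$.}
The logarithmic derivative of $|A_j|$ with respect to $s$ is
\begin{equation}\label{logder}
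 \tfrac12\bigl(\rho_k^{-1}+\rho_l^{-1}-\rho_j^{-1}\bigr).
\end{equation}
Hence over $S_3$ the function $\chi$ increases strictly with~$s$, and it
tends to infinity. So $s_0=\inf\{s>0\mid\chi>0\}$ is continuous on~$S_3$.
It is positive in the interior, where $\chi\to-1$ as $s\to0$. Let $X_0$ be
the point of the half axis at height~$s_0$.

No outward torus has $X^*=X_0$. Indeed, either $g\geq0$ at $X_0$
by~\eqref{threshold}, or $X_0$ is a singular tip. The outward tori with
$X^*<X_0$ therefore form an open and closed subset $\mathcal W$ of the
tori over~$S_3$.

Over the rays $1$ and $2$, \eqref{threshold} and (F3) show that $g<0$
implies $\chi>0$. So there no outward torus has $X^*$ between $0$
and~$X_0$, and $\mathcal W$ consists exactly of the tori with $X^*<0$. A
loop enters $\mathcal W$ as often as it leaves it. Thus $n_1=n_2$, and
lemma~\ref{crossing} gives $\cM\subseteq\Z m_3$.

If $\sigma_3<1$, equality follows from~\eqref{thread}. If
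$\sigma_3\geq1$, the argument applies to every numbering of the
oscillators, whence $\cM=\{0\}$.

\paragraph{Case $\boldsymbol{\sigma_3<-\sigma_*}$.}
By~\eqref{thread} we have $m_3\in\cM$. Choose $x_1\neq x_2$ with $\chi=0$
and $g<0$. The argument is symmetric in the indices $1$ and $2$, so let
$x_1<x_2$. We construct a path for lemma~\ref{path} with $j=1$.

Let $x_3$ increase from $x_2$ to infinity. Along this half line $g$ is a
negative constant. The half line starts over the ray~$1$ and then lies
over the interior of~$S_3$. The height $s=\rho_3$ is constant while
$t_1,t_2\to\infty$, so $(\sqrt P)''\to-\infty$ uniformly on $]0,s]$.

\medskip\noindent\emph{Let $\delta<0$.}
Along the half line $h_+'>0$. By (F2) the derivative $h_+''$ starts out
positive, and it becomes negative. So it vanishes at some point, lying
over $t^0$ say. Differentiating $(\sqrt P)^2=P$ three times shows that
\[
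 \sqrt P\,h_+'''=3+3\kappa(\sqrt P)'>0\qquad\text{wherever }h_+''=0 .
\]
That point is thus the global minimum of~$h_+'$, and over $t^0$ there is
no equilibrium with $X>0$.

Wherever $\Lambda_0\leq0$, the function
$h_-'/s=\Lambda_0/s+\kappa-\sum|A_j|/(2s)$ has positive derivative,
since \eqref{logder} is less than $1/s$. It runs from $-\infty$
to~$\kappa$. So there is exactly one equilibrium with $X<0$, and it is a
non-degenerate centre. Now $c_1,c_2<0<c_3$, so $\Lambda_0<0$ on~$S_3$. Go
from $t^0$ to the ray~$1$ and then increase $t_3$ until $\Lambda_0=0$.
There again $h_+'>0$. This is the required path.

\medskip\noindent\emph{Let $\delta>0$.}
Along the half line $h_-'<0$. Consider two open conditions on its points:
(i) above the point $h_-'$ has exactly one zero, a simple one;
(ii) the point lies over the interior of $S_3$ and below it $h_-'$ has no
zero. The initial point satisfies (i) by~(F2), and distant points
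satisfy~(ii). Over the interior $h_-'\to-\infty$ as $s\to0$. A point there
that violates (ii) has two zeros below it, counted with multiplicity, and
by (F1) it satisfies~(i).

Hence some initial segment satisfies (i) throughout and (ii) at its end.
The zero in~(i) is a continuous family of non-degenerate centres. At the
end it is the only equilibrium, because $h_+'>\Lambda>0$ over~$S_3$.

We continue this family in the other direction. From
$\sigma_*\geq\sigma_1+\sigma_2-2$ we get $g(1,1,1)=\bar\sigma-2<0$, and
also $g(1,1,0)=\sigma_3-1<0$. As in the proof of~(F3), $g$ is negative on
the polygon
\[
 (x_1,x_2,x_2)\;\to\;(x_2,x_2,x_2)\;\to\;(1,1,1)\;\to\;(1,1,0).
\]
It projects to a path down the ray $1$ and up the ray~$3$. By (F2) the
last zero of $h_-'$ stays simple along this path. On the ray~$3$ we start
with $\Lambda_0>\sqrt{t_3}$ and end with $\Lambda_0<\sqrt{t_3}$, so we may
stop at an unstable normal mode. Pushing this part of the path slightly
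into $S_2$ gives the required path. This completes the proof of
theorem~\ref{monodromy}.\hfill$\Box$

\subsection{Persistence}

\begin{corollary}
Let $K$ be as in theorem~\ref{stability} with $\kappa\neq0$, and suppose
that the lattice $\cM$ of $G_0$ is constant near~$\delta$. For every
sufficiently large ball and all small $\eps$, the Lagrangean tori of $K$
in that ball have the same lattice.
\end{corollary}

\begin{proof}
Finitely many loops generate $\cM$, and these persist. Conversely,
$\Phi_\eps^{-1}$ maps a loop of tori of $K$ to a loop of tori of $G_0$
along which $\delta$ varies slightly. Lemma~\ref{crossing} and the
argument for $\sigma_3\geq-\sigma_*$ apply to such loops, since $X_0$ is
continuous in~$\delta$.
\end{proof}

For a non-integrable system monodromy is defined through the Cantor family
of invariant tori near an integrable bundle~\cite{Rin,BCFT}. We check that
this family exists.

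\begin{proposition}
Let $\kappa\neq0$. For all but countably many $\delta$, Kolmogorov's
condition holds on almost every Lagrangean torus of~$G_0$. For these
$\delta$, invariant Lagrangean tori of~\eqref{scaled} close to those of
$G_0$ fill any given ball up to a set whose measure tends to zero
with~$\eps$.
\end{proposition}

\begin{proof}
Let $\kappa>0$. Kolmogorov's determinant is analytic on the manifold of
all pairs ($\delta$, torus). It suffices to find in each connected
component a point where it does not vanish.

By (F1), over a generic parameter value every family of tori shrinks to a
centre or extends to infinite energy. The tori of large energy are
connected to those of a reduced space with a single equilibrium. So each
component contains the small tori around some centre $A$, with $C(A)>0$.
Now $\tau^{-2}C(\tau A)$ is affine in $\tau$, with slope
$4\kappa A_1A_2A_3$. Scaling up shows that $\{C>0\}$ is connected in the
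positive octant. In the negative octant we may scale down and then shrink
the two smaller~$|A_j|$. In both cases $A$ can be moved arbitrarily close
to a point of a co-ordinate axis with $A_j=2\delta$, where $\delta\neq0$
is as small as we like. By~\eqref{Acoordinates} the tori then approach
the central equilibrium.

This is a non-degenerate elliptic point of the integrable system. Its
Birkhoff normal form has quadratic part
$-\frac1{4\delta}\sum\rho_k\rho_l$ in the actions, plus a form independent
of~$\delta$. For small $\delta$ the sum is non-degenerate.

For the second claim, cover the ball up to small measure by finitely many
action-angle domains on whose closures the determinant does not vanish.
Normalize \eqref{scaled} up to a remainder $O(\eps^n)$. The integrable
part is bounded in every $C^l$--norm and has inverse Hessian
$O(\eta^{-1})$. By~\cite[theorem~4]{Kou} the tori with Diophantine
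constant $\eta^2$ persist as soon as the remainder is below a fixed power
of~$|\eta|$, which holds for large~$n$. They fill each domain up to the
measure of the non-Diophantine actions, which is $O(\eta)$, and an error
that tends to zero.
\end{proof}

\section{Conclusions}\label{conclusions}

The normal modes and the $2$--tori of short orbits of an axially symmetric
system near $1{:}1{:}{-}2$~resonance are exactly those of an integrable
system, and that system is smoothly equivalent to the truncated normal
form. The elliptic umbilic therefore governs every generic passage through
the resonance.

The expectation of~\cite{EHM} on the cusp and supercritical Hamiltonian
Hopf bifurcations holds when the cubic coefficient is small. Some such
hypothesis is necessary. Multiply the term $\frac\kappa2R^2$ in
$L+\delta R+X+\frac\kappa2R^2$ by a cut-off function of $|z|^2/\eps^2$.
This leaves the Taylor series unchanged. After the scaling~(a) the term is
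an $O(\eps)$--perturbation with compact support, and the degenerate orbits
in that support have bounded~$\delta$. By theorem~\ref{stability} only the
centre-saddle and subcritical Hamiltonian Hopf bifurcations of $\cD_0$
occur.

Our transformations are in general not symplectic. In the non-integrable
case the names of the bifurcations refer to the branching and the linear
stability of the short orbits, and we make no claim about their stable
and unstable manifolds, which may split. The axial symmetry is used in an
essential way: without it the $2$--tori no longer consist of relative
periodic orbits, and small divisors appear.

\appendix

\section{Proof of lemma~\ref{elimination}}\label{appendix}

We use complex valued functions and write $\equiv$ for equality modulo the
ideal generated by the $\nabla_j\psi$ and their conjugates.
By~\eqref{gradient}
\begin{equation}\label{relation}
 A_jz_j\equiv-B\bar z_k\bar z_l,\qquad
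 A_j\bar z_j\equiv-\bar Bz_kz_l .
\end{equation}
Here $A_j$ is real, and at $\eps=0$ we have $B=1$ and
$A_j=2\,\partial G_0/\partial\rho_j-\xi_j$. Let $\mathcal I$ be the ideal
of functions vanishing on the three axes. By Hadamard's lemma it is
generated by the products $z_kz_l$, $z_k\bar z_l$ with $k\neq l$ and their
conjugates.

\paragraph{The axes.}
Let $f$ be admissible. Its value at $z=0$ does not depend on $\xi$, so we
may assume that this value is zero. Let $f_j(z_j,\xi_j)$ and
$A_j^0(z_j,\xi_j)$ be the restrictions of $f$ and $A_j$ to the
$z_j$--axis. The latter depends only on $\xi_j$ because $\psi$ is
admissible. We have $f-\sum f_j\in\mathcal I$.

Since $\partial A_j^0/\partial\xi_j=-1+O(\eps)$, the function $A^0_j$ has
a unique zero $\xi_j^*(z_j,\delta,\eps)$, which is smooth. The difference
$f_j(z_j,\xi_j)-f_j(z_j,\xi_j^*)$ is divisible by $A_j^0$, and the
quotient vanishes at $z_j=0$. The difference is thus a combination of
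$A_j^0z_j$ and $A_j^0\bar z_j$. Moreover
$\nabla_j\psi-A_j^0z_j\in\mathcal I$. Hence $f$ is congruent to the
$\xi$--independent function $\sum f_j(z_j,\xi_j^*)$ plus an element
of~$\mathcal I$.

\paragraph{The ideal $\boldsymbol{\mathcal I}$.}
Put $r_j=A_kA_l-|B|^2\rho_j$. Applying \eqref{relation} twice gives
$r_jz_k\equiv r_jz_l\equiv0$, and likewise for the conjugates. So each
generator of $\mathcal I$ is annihilated by all three of $r_1,r_2,r_3$.

Fix $k\neq l$. At $\eps=0$ and for fixed $(z,\delta)$, the functions
$A_k,A_l$ are affine co-ordinates on the $\xi$--plane, and $A_1+A_2+A_3$
is constant. The quadratic parts of $r_1,r_2,r_3$ are, in some order,
\[
 A_kA_l,\qquad -A_l(A_k+A_l),\qquad -A_k(A_k+A_l),
\]
and these span all quadratic forms. Therefore $1,A_k,A_l$ span the
polynomials in $\xi$ modulo $r_1,r_2,r_3$. Lemma~\ref{division} with
$x=\xi$ and $p=(z,\delta)$ writes any smooth~$g$, modulo $r_1,r_2,r_3$, as
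$a_0+a_1A_k/B+a_2A_l/B$ with $a_i=a_i(z,\delta,\eps)$.
By~\eqref{relation}
\[
 z_kz_l\,g\equiv a_0z_kz_l-a_1\bar z_j\rho_l-a_2\bar z_j\rho_k .
\]
Using $A_l/\bar B$ in place of $A_l/B$ we obtain in the same way
\[
 z_k\bar z_l\,g\equiv
 a_0'z_k\bar z_l-a_1'\bar z_j\bar z_l^2-a_2'z_jz_k^2 .
\]
Neither right hand side depends on~$\xi$. The remaining generators follow
by complex conjugation, and for real $f$ we finally take real
parts.\hfill$\Box$

\end{document}
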